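\documentclass[10pt, conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Deterministic identification over discrete memoryless channels: a square-root law for the gap to capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
A discrete memoryless channel with $q$ distinct rows has deterministic identification (DI) capacity $\log q$. The speed of convergence to this capacity has remained open: for a channel with positive entries and small fixed errors, the known arguments place the backoff $n\log q-\log N$ of an optimal code anywhere between the orders $\log n$ and $\sqrt n\log n$. Here, we carry the multi-layer projection codes of Colomer, Deppe, Boche and Winter from continuous to finite input alphabets, and match them with a converse that goes beyond pairwise distinguishability. If two rows of the channel have the same support, the backoff is $\Theta(\sqrt{n\log(1/\lambda)})$, where the smaller error probability $\lambda$ may range from a constant down to $e^{-n}$. For all other channels we determine the order at equal small errors, so that at fixed errors the backoff is $0$, $\Theta(\log n)$ or $\Theta(\sqrt n)$. This also gives the order of the reliability function near capacity. Finally, the same code improves on the Ahlswede--Cai bound for weakly jammed binary channels.
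\end{abstract}

\section{Introduction}
In identification, the receiver of a noisy channel picks one message and only has to decide whether this message was sent. JaJa \cite{JaJa} observed that, over the binary symmetric channel (BSC), the task is easier than Shannon's transmission \cite{Shannon}. Ahlswede and Dueck \cite{AD} then developed the general theory, in which a randomised encoder supports doubly exponentially many messages. We are concerned with encoders that use no randomness, that is, with \emph{deterministic identification (DI)}.

\begin{definition}\label{def:code}
Let $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$, and let $W_u$ be the output distribution of a memoryless channel on input $u\in\cX^n$. An $(n,N,\lambda_1,\lambda_2)$ DI code consists of a set $\cC\subset\cX^n$ of $N$ words and regions $\cD_u\subset\cY^n$ such that, for all distinct $u,v\in\cC$,
\[
W_u(\cD_u)\geq1-\lambda_1\quad\text{and}\quad W_v(\cD_u)\leq\lambda_2.
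\]
The largest possible $N$ is denoted $N^*(n,\lambda_1,\lambda_2)$.
\end{definition}

For a discrete memoryless channel (DMC) with $q$ distinct rows, $\frac1n\log N^*$ converges to $\log q$ \cite{AD,AC,SPBD}. The capacity is therefore blind to the amount of noise, whose whole effect is contained in the \emph{backoff}
\begin{equation}\label{eq:backoff}
\Delta(n,\lambda_1,\lambda_2):=n\log q-\log N^*(n,\lambda_1,\lambda_2).
\end{equation}
All logarithms are natural, and we measure reliability by
\begin{equation}\label{eq:K}
K:=\log\frac1{\min\{\lambda_1,\lambda_2\}}>\log2.
\end{equation}

The corresponding second-order term is known for transmission \cite{Strassen,PPV}, and for randomised identification with vanishing $\lambda_2$ \cite{Watanabe}. For DI, even its order of magnitude has been open. The dependence of the DI rate on the reliability was studied in \cite{CDBW:RR}, and recently for the BSC in \cite{Liu}. To our knowledge, all bounds on $\Delta$ obtained so far go through the minimum distance of the code. A typicality decoder works at Hamming distance of order $\sqrt{nK}$, whereas telling two given words apart only requires distance of order $K$. For a channel with positive entries and small $\lambda_1=\lambda_2\geq e^{-n}$, the Gilbert--Varshamov and Hamming bounds then give
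\begin{equation}\label{eq:gap}
cK\log\frac{en}K\leq\Delta\leq C\sqrt{nK}\,\log\frac{en}K.
\end{equation}
At fixed errors, the two sides have orders $\log n$ and $\sqrt n\log n$.

For continuous input alphabets, where $\log N^*$ grows like $n\log n$, the same mismatch between typicality and pairwise tests caused a gap in the capacity itself \cite{CDBW:dim}. Building on the galaxy codes of \cite{galaxy}, Colomer, Deppe, Boche and Winter closed that gap for the Gaussian channel \cite{CDBW:Gauss} (see also \cite{HB}), and then for the Bernoulli and related channels \cite{CDBW:Bern}. Their code words lie on a hierarchy of spheres, and the receiver checks one projection of the output per layer. The observation of \cite{CDBW:Bern} on which we rely is that such tests also work when the noise is discrete and depends on the input. Finite input alphabets are not considered in these works.

In this paper, we use the multi-layer idea to close the gap in Equation~\eqref{eq:gap}. It turns out that neither side is tight. After fixing the model in Section~\ref{sec:model} and explaining the strategy in Section~\ref{sec:prelim}, we construct in Section~\ref{sec:code} a code with backoff $O(\sqrt{nK})$ for every DMC. In Section~\ref{sec:converse} we prove a matching converse whenever two rows have the same support, thereby establishing
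\begin{equation}\label{eq:main}
\log N^*(n,\lambda_1,\lambda_2)=n\log q-\Theta\bigl(\sqrt{nK}\bigr),
\end{equation}
uniformly over $K\leq n$ and $\lambda_1+\lambda_2$ bounded away from $1$ (Theorem~\ref{thm:main}). The remaining DMCs have $\Delta=\Theta(K\log\frac{en}K)$ or $\Delta=0$ at equal small errors (Theorem~\ref{thm:notwins}). These results determine orders of magnitude, and we do not obtain the leading constants.

Section~\ref{sec:general} extends the results to general outputs and to arbitrarily varying channels. For the BSC, we find in Section~\ref{sec:bsc} the dependence on the crossover probability up to a universal factor. The consequences for the reliability function are drawn in Section~\ref{sec:RR}, and Section~\ref{sec:conclusions} discusses what remains open.

\section{Channel model}\label{sec:model}
A DMC is a family of distributions $W_x$, its \emph{rows}, on a finite set $\cY$, indexed by a finite set $\cX$. Letters with equal rows can be merged without changing $N^*$. We therefore assume that the rows are distinct and $q=|\cX|\geq2$. We write $d(u,v)$ for the Hamming distance, $V(r)$ for the size of a Hamming ball of radius $r$ in $\cX^n$, and $\|\cdot\|$ for the Euclidean norm.

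To give the channel a geometry, represent an input word $u$ and an output word $y$ by the vectors
\[
\vec u:=(W_{u_1},\dots,W_{u_n}),\qquad \vec y:=(\mathbf e_{y_1},\dots,\mathbf e_{y_n})
\]
in $\RR^{n|\cY|}$, where the $\mathbf e_{y_i}$ are standard basis vectors of $\RR^{\cY}$. If $v$ is sent, the output satisfies $\EE[\vec Y]=\vec v$. With
\[
\alpha:=\min_{x\neq x'}\|W_x-W_{x'}\|^2>0,
\]
the two distances are related by
\begin{equation}\label{eq:distances}
\alpha\,d(u,v)\leq\|\vec u-\vec v\|^2\leq2\,d(u,v).
\end{equation}

The converse depends on the pattern of zeros of the channel. Write $x\sim x'$ if $\supp W_x=\supp W_{x'}$, and let $k$ be the number of classes of this equivalence relation. We say that the channel \emph{has twins} if $k<q$. Every channel with positive entries has twins, while the binary erasure channel and the Z-channel do not. For a channel with twins, define
\begin{equation}\label{eq:chi}
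\chi:=\max_{x\sim x'}\sum_y\frac{W_{x'}(y)^2}{W_x(y)}-1,\quad
\beta:=\max_{x\sim x',\,y}\frac{W_{x'}(y)}{W_x(y)},
\end{equation}
where $y$ ranges over the common support. Notice that $1<1+\chi\leq\beta$.

\section{Preliminaries and strategy intuition}\label{sec:prelim}
A typicality test adds up contributions from all $n$ positions. It fluctuates by about $\sqrt n$, so it overlooks competitors that are closer than this. Suppose, however, that the tested word $u$ and a competitor $v$ lie on a common sphere, whose centre $c$ differs from $u$ in only $r$ positions. Then $\langle\vec v-\vec u,\vec u-\vec c\rangle=-\frac12\|\vec u-\vec v\|^2$, so the direction $\vec u-\vec c$ still registers the full distance between the two words. The noise in that direction comes from only $r$ positions. The following version of the projection property of \cite{CDBW:Bern} makes this precise.

\begin{proposition}\label{prop:projection}
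Let $u,c,v\in\cX^n$ and $r\geq1$ with $d(u,c)\leq r$. If $Y$ has distribution $W_v$, then $S:=\langle\vec Y-\vec v,\vec u-\vec c\rangle$ satisfies, for either sign and all $t>0$,
\[
\Pr\{\pm S\geq t\}\leq\exp\left(-\frac{t^2}{2r}\right).
\]
\end{proposition}
\begin{proof}
The variable $S$ is the centred sum of the independent terms $W_{u_i}(Y_i)-W_{c_i}(Y_i)\in[-1,1]$. All but at most $r$ of them vanish identically, so the claim follows from Hoeffding's inequality \cite{Hoeffding}.
\end{proof}

A layer of Hamming radius $r$ thus rejects competitors at distance of order $\sqrt{rK}$. Closer competitors must share with $u$ the centre of a smaller layer, where the argument repeats.

The spherical arrangements of \cite{CDBW:Gauss,CDBW:Bern} cannot be drawn inside $\cX^n$. Their analysis also gives up factors of at least $e^{\Omega(n)}$ in the code size, which is harmless on the scale $n\log n$ but far too much here. We instead start from the whole of $\cX^n$, assign centres at random, and delete the words that lie near the border between two centres. The cost of a layer decreases rapidly with its radius, so the total has the order of the cost of the first layer.

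For the converse, we use the fact that one test $\cD_u$ must reject all competitors of $u$, and hence every mixture of them. Changes hidden in a random set of about $\sqrt{nK}$ positions cannot be detected with the required reliability. To treat the case $\lambda_2\ll\lambda_1$, we will need the convex distance inequality.

\begin{lemma}[{Talagrand \cite[Thm.~4.1.1, Lemma~4.1.2]{Talagrand}}]\label{lem:talagrand}
Let $P$ be a product distribution on a product of $n$ finite sets, and let $P(A)>0$. Define
\[
\rho(y,A):=\max_{\pi\in\RR_{\geq0}^n,\ \|\pi\|\leq1}\ \min_{y'\in A}\ \sum_{i:\,y_i\neq y_i'}\pi_i.
\]
Then $\EE_P\bigl[\exp(\rho(Y,A)^2/4)\bigr]\leq1/P(A)$.
\end{lemma}

\section{Multi-layer DI code construction for finite alphabets}\label{sec:code}
We build the hierarchy of centres in Section~\ref{ssec:primitive}, place the words on spheres and analyse the errors in Section~\ref{ssec:errors}, and choose the parameters in Section~\ref{ssec:direct}.

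\subsection{Primitive code book description}\label{ssec:primitive}
Let $L$ be the least integer with $4^L>n$, and set $r_\ell:=\lfloor n/4^\ell\rfloor$ for $0\leq\ell\leq L$. Then $r_0=n$, $r_{L-1}\geq1$ and $r_L=0$.

\begin{definition}\label{def:primitive}
Given integers $d_0,\dots,d_{L-1}\geq0$, a \emph{primitive code book} is a set $\cC_P\subset\cX^n$ with centre maps $c_0,\dots,c_L:\cC_P\to\cX^n$, of which $c_0$ is constant, such that for all $u,v\in\cC_P$:
\begin{enumerate}
\item $d(u,c_\ell(u))\leq r_\ell$ for $0\leq\ell\leq L$;
\item $d(u,v)\leq d_{\ell-1}$ implies $c_\ell(u)=c_\ell(v)$, for $1\leq\ell\leq L$.
\end{enumerate}
\end{definition}

We choose the centres with the random-order rule of Calinescu, Karloff and Rabani \cite{CKR}. The idea of keeping the points that are well placed at all scales at once comes from the Ramsey partitions of Mendel and Naor \cite{MN}.

\begin{proposition}\label{prop:size}
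There is a primitive code book with
\[
\log|\cC_P|\geq n\log q-\log(4q)\sum_{\ell=0}^{L-1}(\ell+1)d_\ell.
\]
\end{proposition}
\begin{proof}
Let $c_0$ be any constant map. For each $\ell=1,\dots,L$, draw an independent uniformly random order of $\cX^n$, and let $c_\ell(u)$ be the first word within distance $r_\ell+d_{\ell-1}$ of $u$. Let $\cC_P$ consist of the words that satisfy the first condition of Definition~\ref{def:primitive}.

Suppose that $u,v\in\cC_P$ and $d(u,v)\leq d_{\ell-1}$. Then $c_\ell(v)$ is within distance $r_\ell+d_{\ell-1}$ of $u$, so it does not precede $c_\ell(u)$ in the order. By symmetry, $c_\ell(u)$ does not precede $c_\ell(v)$. The two centres are therefore equal, which is the second condition.

Since $c_\ell(u)$ is uniform on its ball, every word satisfies
\begin{equation}\label{eq:survival}
\Pr\{u\in\cC_P\}=\prod_{\ell=1}^L\frac{V(r_\ell)}{V(r_\ell+d_{\ell-1})}.
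\end{equation}
The Hamming sphere of radius $s+1$ has at most $\frac{n(q-1)}{s+1}$ times as many points as that of radius $s$. For $s\geq r_\ell$ we have $s+1>n/4^\ell$, and so, for $\ell\geq1$,
\[
\frac{V(s+1)}{V(s)}\leq1+(q-1)4^\ell\leq(4q)^\ell.
\]
The $\ell$-th factor in Equation~\eqref{eq:survival} is thus at least $(4q)^{-\ell d_{\ell-1}}$. It remains to fix orders for which $|\cC_P|$ is at least its expectation.
\end{proof}

\subsection{Decoding strategy and error analysis}\label{ssec:errors}
Words with a common centre lie so far in a ball. A cheap expurgation puts them in a thin spherical shell.

\begin{proposition}\label{prop:separation}
For any thresholds $t_0,\dots,t_{L-1}\geq1$, there is a primitive code book $\cC$ with
\begin{equation}\label{eq:size}
\begin{split}
n\log q-\log|\cC|\leq{}&\frac{5\log(4q)}\alpha\sum_{\ell=0}^{L-1}(\ell+1)t_\ell\\
&+L\log(2n+1),
\end{split}
\end{equation}
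such that for all distinct $u,v\in\cC$ some layer $\ell<L$ satisfies
\begin{equation}\label{eq:separation}
\langle\vec v-\vec u,\vec u-\vec c_\ell(u)\rangle\leq-2t_\ell.
\end{equation}
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:size} with $d_\ell:=\lfloor5t_\ell/\alpha\rfloor$. Classify the words of $\cC_P$ by the $L$ integers
\[
\bigl\lfloor\|\vec u-\vec c_\ell(u)\|^2\bigr\rfloor\in\{0,\dots,2n\},\qquad 0\leq\ell<L,
\]
and let $\cC$ be a largest class. This gives Equation~\eqref{eq:size}.

Take distinct $u,v\in\cC$. Their centres agree at layer $0$. They differ at layer $L$, where every word is its own centre. Hence, for some $\ell<L$, we have $c_\ell(u)=c_\ell(v)=:c$ and $c_{\ell+1}(u)\neq c_{\ell+1}(v)$. The latter forces $d(u,v)\geq d_\ell+1>5t_\ell/\alpha$. By Equation~\eqref{eq:distances} and the choice of $\cC$,
\begin{align*}
2\langle\vec v-\vec u,\vec u-\vec c\rangle
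&=\|\vec v-\vec c\|^2-\|\vec u-\vec c\|^2-\|\vec u-\vec v\|^2\\
&\leq1-5t_\ell\leq-4t_\ell.\qedhere
\end{align*}
\end{proof}

The receiver interested in $u$ checks one projection per layer, and accepts if all checks succeed:
\begin{equation}\label{eq:decoder}
\cD_u:=\bigcap_{\ell=0}^{L-1}\bigl\{y:\langle\vec y-\vec u,\vec u-\vec c_\ell(u)\rangle>-t_\ell\bigr\}.
\end{equation}
Put $x_\ell:=K+\ell+1$. We call a threshold $t_\ell\geq1$ \emph{admissible} if the variable $S$ of Proposition~\ref{prop:projection} satisfies $\Pr\{\pm S\geq t_\ell\}\leq e^{-x_\ell}$ for both signs and all $u,c,v$ with $d(u,c)\leq r_\ell$.

\begin{proposition}\label{prop:errors}
With admissible thresholds, both error probabilities of the code above are at most $e^{-K}$.
\end{proposition}
\begin{proof}
If $u$ is sent, layer $\ell$ rejects with probability at most $e^{-x_\ell}$, and $\sum_{\ell\geq0}e^{-x_\ell}<e^{-K}$. If $v\neq u$ is sent, consider the layer in Equation~\eqref{eq:separation}. It can only accept if $\langle\vec Y-\vec v,\vec u-\vec c_\ell(u)\rangle>t_\ell$, which has probability at most $e^{-x_\ell}$.
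\end{proof}

\subsection{Achievable backoff}\label{ssec:direct}
\begin{theorem}\label{thm:direct}
Every DMC satisfies, for all $n$, $\lambda_1$ and $\lambda_2$,
\[
\Delta\leq\frac{80\log(4q)}\alpha\sqrt{nK}+L\log(2n+1),
\]
where the last term is $O(\log^2n)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:projection}, the thresholds
\begin{equation}\label{eq:h}
h_\ell:=\sqrt{2r_\ell x_\ell}
\end{equation}
are admissible. As $K>\log2$, we have $x_\ell\leq\frac52K(\ell+1)$, and hence $h_\ell\leq2^{-\ell}\sqrt{5nK(\ell+1)}$. The sums of $(\ell+1)2^{-\ell}$ and $(\ell+1)^22^{-\ell}$ over $\ell\geq0$ are $4$ and $12$. The Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{eq:hsum}
\sum_{\ell=0}^{L-1}(\ell+1)h_\ell\leq\sqrt{48}\sqrt{5nK}<16\sqrt{nK}.
\end{equation}
Now apply Propositions~\ref{prop:separation} and~\ref{prop:errors} with $t_\ell=h_\ell$.
\end{proof}

At fixed errors, the Hamming bound shows that a code of this size has minimum distance $O(\sqrt n/\log n)$. So no construction that requires minimum distance of order $\sqrt n$ can reach Theorem~\ref{thm:direct}.

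\section{Matching converse bounds}\label{sec:converse}
In Sections~\ref{ssec:mixtures} and~\ref{ssec:law} the channel has twins and $\cC$ is an arbitrary $(n,N,\lambda_1,\lambda_2)$ DI code. The other channels are treated in Section~\ref{ssec:notwins}.

\subsection{Competitors hidden in a random set}\label{ssec:mixtures}
Let $T\subset[n]$ contain each position independently with probability $\delta\in(0,1]$, and put $\mu:=\delta^2n$. If $T'$ is an independent copy of $T$, then for all $z\geq1$,
\begin{equation}\label{eq:overlap}
\EE\bigl[z^{|T\cap T'|}\bigr]=\bigl(1+\delta^2(z-1)\bigr)^n\leq e^{(z-1)\mu}.
\end{equation}

\begin{definition}\label{def:equivalent}
Two words $u,v$ are \emph{$T$-equivalent} if $u_i=v_i$ for all $i\notin T$ and $u_i\sim v_i$ for all $i\in T$. For $u\in\cC$, let $\cE_u$ be the event that some other code word is $T$-equivalent to $u$, and set $a(u):=\Pr(\cE_u)$.
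\end{definition}

The first step is an averaged Singleton bound.

\begin{proposition}\label{prop:counting}
If $a(u)\leq1-\epsilon$ for all $u\in\cC$, with $\epsilon>0$, then
\[
n\log q-\log N\geq\left(1-\frac kq\right)\sqrt{n\mu}-\log\frac1\epsilon.
\]
\end{proposition}
\begin{proof}
For fixed $T$ there are $q^{n-|T|}k^{|T|}$ equivalence classes. The code words for which $\cE_u$ fails lie in distinct classes. Averaging over $T$ gives
\[
\epsilon N\leq\bigl((1-\delta)q+\delta k\bigr)^n\leq q^ne^{-\delta n(1-k/q)},
\]
and $\delta n=\sqrt{n\mu}$.
\end{proof}

To bound $a(u)$, fix $u\in\cC$, write $P:=W_u$, and work on $\supp P$, which is a product set. On the event $\cE_u$, choose a code word $v^T\neq u$ that is $T$-equivalent to $u$. Otherwise, put $v^T:=u$. The distribution $W_{v^T}$ has the same support as $P$, and its density with respect to $P$ is
\[
\Lambda_T(y):=\prod_{i\in T}\frac{W_{v^T_i}(y_i)}{W_{u_i}(y_i)}.
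\]
Under $P$, the factors are independent, with mean $1$ and second moment at most $1+\chi$. Applying Cauchy--Schwarz at each position of $T\cap T'$, we find
\begin{equation}\label{eq:correlation}
\EE_P[\Lambda_T\Lambda_{T'}]\leq(1+\chi)^{|T\cap T'|}.
\end{equation}
This is the second-moment calculation of sparse signal detection \cite{Ingster,Baraud}. What matters here is that it holds however $v^T$ depends on $T$, so it applies to every code.

\begin{proposition}\label{prop:first}
Every $u\in\cC$ satisfies
\[
a(u)(1-\lambda_2)\leq\lambda_1+\sqrt{\lambda_1(e^{\chi\mu}-1)}.
\]
\end{proposition}
\begin{proof}
The mixture $Q:=\EE_T[W_{v^T}]$ has density $\bar\Lambda:=\EE_T[\Lambda_T]$, and $Q(\cD_u^c)\geq a(u)(1-\lambda_2)$. By Equations~\eqref{eq:overlap} and~\eqref{eq:correlation}, $\EE_P[(\bar\Lambda-1)^2]\leq e^{\chi\mu}-1$. Hence,
\begin{align*}
Q(\cD_u^c)&=P(\cD_u^c)+\EE_P\bigl[(\bar\Lambda-1)\mathbf 1_{\cD_u^c}\bigr]\\
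&\leq\lambda_1+\sqrt{\lambda_1(e^{\chi\mu}-1)}.\qedhere
\end{align*}
\end{proof}

This bound gains little from a very small $\lambda_2$. For that case we must show that the density of the mixture is rarely very small. We do so by combining a weighted second moment with concentration, following Talagrand's argument for the lower tail of a spin glass partition function \cite[Sec.~2.2]{Talagrand:book}.

\begin{proposition}\label{prop:second}
If $1-\lambda_1\geq\gamma>0$ and $a(u)\geq\frac12$ for some $u\in\cC$, then
\[
\log\frac1{\lambda_2}\leq(1+4\log\beta)\left(3\beta\mu+\log\frac{128}\gamma\right).
\]
\end{proposition}
\begin{proof}
Now let $Q:=\EE[W_{v^T}\mid\cE_u]$, with density $\Lambda:=\EE[\Lambda_T\mid\cE_u]>0$. This is a mixture over competitors of $u$, so $Q(\cD_u)\leq\lambda_2$. For $y\in\supp P$, define the posterior distribution of $T$ and its marginals by
\[
\nu_y(T):=\frac{\Pr(T\mid\cE_u)\Lambda_T(y)}{\Lambda(y)},\qquad \pi_i(y):=\nu_y\{i\in T\}.
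\]
Notice that $\|\pi(y)\|^2$ is the mean of $|T\cap T'|$ under $\nu_y\otimes\nu_y$. Therefore,
\begin{align}
\EE_P\bigl[\Lambda^2e^{\|\pi\|^2}\bigr]
&\stackrel{(a)}\leq4\,\EE_{T,T'}\Bigl[e^{|T\cap T'|}\,\EE_P[\Lambda_T\Lambda_{T'}]\Bigr]\nonumber\\
&\stackrel{(b)}\leq4e^{3\beta\mu}=:M.\label{eq:weighted}
\end{align}
In $(a)$ we used Jensen's inequality and then removed the conditioning on $T$ and $T'$, at the price of a factor $a(u)^{-2}\leq4$. Step $(b)$ follows from Equations~\eqref{eq:overlap} and~\eqref{eq:correlation}, since $e(1+\chi)\leq3\beta$.

Consider the two sets
\begin{align*}
G&:=\bigl\{y:\Lambda(y)\geq\tfrac12,\ \|\pi(y)\|^2\leq\log(8M)\bigr\},\\
A&:=\bigl\{y\in\cD_u:\Lambda(y)\leq2\lambda_2/\gamma\bigr\}.
\end{align*}
We have $Q\{\Lambda<\frac12\}\leq\frac12$. At the other points outside $G$ we have $\Lambda\leq2\Lambda^2e^{\|\pi\|^2}/(8M)$, so their total $Q$-probability is at most $\frac14$ by Equation~\eqref{eq:weighted}. Thus $Q(G)\geq\frac14$, and Cauchy--Schwarz gives
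\[
P(G)\geq\frac{Q(G)^2}{\EE_P[\Lambda^2]}\geq\frac1{16M}.
\]
Also, $P(\cD_u\setminus A)\leq\frac\gamma{2\lambda_2}Q(\cD_u)\leq\frac\gamma2$, so that $P(A)\geq\frac\gamma2$.

Put $m:=\log(32M/\gamma)=3\beta\mu+\log(128/\gamma)$. By Lemma~\ref{lem:talagrand}, some $y\in G$ satisfies
\[
\rho(y,A)^2\leq4\log\frac1{P(A)P(G)}\leq4m.
\]
Since $\|\pi(y)\|^2\leq m$, there is $y'\in A$ for which the set $I:=\{i:y_i\neq y_i'\}$ has $\sum_{i\in I}\pi_i(y)\leq2m$. Each factor of $\Lambda_T$ lies in $[1/\beta,\beta]$. Using Jensen's inequality again,
\[
\frac{\Lambda(y')}{\Lambda(y)}=\EE_{\nu_y}\!\left[\frac{\Lambda_T(y')}{\Lambda_T(y)}\right]
\geq\EE_{\nu_y}\bigl[\beta^{-2|T\cap I|}\bigr]\geq\beta^{-4m}.
\]
It follows that $2\lambda_2/\gamma\geq\frac12\beta^{-4m}$. As $\log(4/\gamma)\leq m$, this proves the claim.
\end{proof}

\subsection{The square-root law}\label{ssec:law}
\begin{theorem}\label{thm:main}
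Let $W$ be a DMC with twins and let $0<\gamma<1$. There are constants $c,C,n_0>0$, depending only on $W$ and $\gamma$, such that for all $n\geq n_0$ and all $\lambda_1,\lambda_2\geq e^{-n}$ with $\lambda_1+\lambda_2\leq1-\gamma$,
\[
c\sqrt{nK}\leq\Delta(n,\lambda_1,\lambda_2)\leq C\sqrt{nK}.
\]
\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:direct}. For the lower bound, set $b:=1+4\log\beta$ and $K_0:=4b\log(128/\gamma)$. Choose $\kappa\in(0,1]$ so small that
\begin{equation}\label{eq:kappa}
e^{\chi\kappa K_0}-1\leq\frac{\gamma^2}4,\qquad\chi\kappa\leq\frac12,\qquad12b\beta\kappa\leq1.
\end{equation}
Take $\mu:=\kappa K$, which corresponds to $\delta=\sqrt{\kappa K/n}\leq1$. We claim that every code word has $a(u)\leq1-\gamma/2$.

If $K<K_0$, Proposition~\ref{prop:first} gives
\[
a(u)\leq\frac{\lambda_1+\gamma/2}{1-\lambda_2}\leq\frac{1-\lambda_2-\gamma/2}{1-\lambda_2}\leq1-\frac\gamma2.
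\]

If $K\geq K_0$ and $\lambda_1=e^{-K}$, the same proposition gives $\gamma\,a(u)\leq2e^{-K/4}\leq\gamma/2$, so $a(u)\leq\frac12$.

If $K\geq K_0$ and $\lambda_2=e^{-K}$, suppose that $a(u)\geq\frac12$. Then Proposition~\ref{prop:second} gives $K\leq3b\beta\kappa K+K_0/4\leq K/2$, which is impossible.

The claim holds in all three cases, and Proposition~\ref{prop:counting} yields
\[
\Delta\geq\left(1-\frac kq\right)\sqrt{\kappa nK}-\log\frac2\gamma.
\]
Since $K>\log2$, the last term is absorbed for large $n$.
\end{proof}

\subsection{Channels without twins}\label{ssec:notwins}
When all supports are distinct, a competitor can be exposed by an output letter that the tested word cannot produce. Such a test never raises a false alarm, and classical distance arguments suffice.

\begin{theorem}\label{thm:notwins}
Let $W$ be a DMC without twins. If its rows have pairwise disjoint supports, then $\Delta=0$. Otherwise, there are constants $c,C,K_0,n_0>0$, depending only on $W$, such that for $n\geq n_0$ and $K_0\leq K\leq n$,
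\[
cK\log\frac{en}K\leq\Delta(n,e^{-K},e^{-K})\leq CK\log\frac{en}K.
\]
\end{theorem}
\begin{proof}
With disjoint supports the output determines the input, so all of $\cX^n$ is a code. In the other case, let $w$ be the least positive entry of $W$, and put $K_0:=3q/w$.

For the upper bound, set $D:=\lfloor|\cY|K/w\rfloor\geq K$. A maximal set of words with mutual distances above $D$ has at least $q^n/V(D)$ elements, and $V(D)\leq(eqn/K)^D$. Keep its words of the most frequent type, losing a factor of at most $(n+1)^q$, and let $\cD_u:=\supp W_u$. The first error is zero.

For distinct code words $u,v$, let $g$ count the positions where $\supp W_{v_i}\not\subset\supp W_{u_i}$. At every other position with $u_i\neq v_i$ the inclusion is strict, because there are no twins. Since the two words have the same type,
\begin{align*}
0&=\sum_{i=1}^n\bigl(|\supp W_{v_i}|-|\supp W_{u_i}|\bigr)\\
&\leq g(|\cY|-1)-(d(u,v)-g).
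\end{align*}
Thus $g\geq d(u,v)/|\cY|>K/w$, and $W_v(\cD_u)\leq(1-w)^g\leq e^{-K}$. This proves the upper bound, as $K\log\frac{en}K\geq\log(en)$ absorbs the cost of fixing the type.

For the lower bound, take letters $x\neq x'$ whose rows share an output, and call an exchange of $x$ and $x'$ in one position a \emph{swap}. If distinct code words $u,v$ differ by $j$ swaps, then
\[
2e^{-K}\geq\sum_y\min\{W_u(y),W_v(y)\}\geq w^j.
\]
Put $s:=\lfloor wK/(3q)\rfloor\geq wK/(6q)$. From $w\log\frac1w\leq\frac1e$ we get $w^{2s}\geq e^{-K/(3e)}>2e^{-K}$, and so $j>2s$. The sets of words obtained from the code words by swapping in exactly $s$ positions are therefore disjoint.

For a word with at least $n/q$ letters in $\{x,x'\}$, this set has at least $(n/(qs))^s\geq(en/K)^s$ elements. By Hoeffding's inequality, the other words form a fraction of at most $e^{-2n/q^2}$ of $\cX^n$. Hence,
\[
N\leq q^n\left[\left(\frac K{en}\right)^s+e^{-2n/q^2}\right].
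\]
Since $\log(en)\leq K\log\frac{en}K\leq n$, the lower bound follows for large $n$.
\end{proof}

Together with Theorem~\ref{thm:main}, this classifies all DMCs.

\begin{corollary}\label{cor:trichotomy}
For every DMC and every sufficiently small fixed $\lambda>0$, the backoff $\Delta(n,\lambda,\lambda)$ is $0$ if the supports of the rows are pairwise disjoint, $\Theta(\sqrt n)$ if two of them coincide, and $\Theta(\log n)$ in all other cases.
\end{corollary}

\section{Generalization to broader families of channels}\label{sec:general}
\subsection{General and quantum outputs}
Consider a memoryless channel with $q\geq2$ input letters and distinct outputs. These may be distributions on any measurable space, or finite-dimensional quantum states. In the quantum case, the regions $\cD_u$ are replaced by effect operators.

\begin{corollary}\label{cor:general}
Suppose that two of the output distributions have finite $\chi^2$-divergence in both directions, or, in the quantum case, that two of the output states have the same support. Then the conclusion of Theorem~\ref{thm:main} holds whenever $\lambda_1\leq\lambda_2$.
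\end{corollary}
\begin{proof}
Post-process each output by a finite partition that separates the $q$ distributions, or by an informationally complete measurement. The result is a DMC with $q$ distinct rows, to which Theorem~\ref{thm:direct} applies.

For the converse, let the two given letters form the only non-trivial class of $\sim$. When $\lambda_1\leq\lambda_2$, the proof of Theorem~\ref{thm:main} uses only Propositions~\ref{prop:counting} and~\ref{prop:first}. We may then take $b=1$ and drop the last condition in Equation~\eqref{eq:kappa}. In the classical case, the two propositions hold with unchanged proofs.

For quantum states, replace the second moments by the inner product $\langle B,B'\rangle_P:=\Tr(BP^{-1/2}B'P^{-1/2})$ on Hermitian operators supported on $\supp P$. It is multiplicative under tensor products, and $\langle P,B\rangle_P=\Tr B$. So Equation~\eqref{eq:correlation} holds with a finite $\chi$. For an effect $F$,
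\[
\Tr F(Q-P)=\langle P^{1/2}FP^{1/2},Q-P\rangle_P.
\]
The squared norm of the first argument is $\Tr(P^{1/2}FP^{1/2}F)\leq\Tr PF$, and Proposition~\ref{prop:first} follows as before.
\end{proof}

This covers the Gaussian channel with any finite constellation, and the Poisson channel with finitely many intensities of which at least two are positive.

\subsection{Ar\-bi\-trar\-i\-ly varying channels}
Now let a jammer who knows the code word select a state $s$ for each channel use, resulting in the row $W_{x,s}$. The error conditions must hold for all state sequences. Ahlswede and Cai \cite{AC} proved that the DI capacity, in the linear scale, is at least
\begin{equation}\label{eq:AC}
R_{\mathrm{AC}}:=\max_P\min I(X';X,Y).
\end{equation}
The minimum is over Markov chains $X-X'-Y$ with $P_X=P_{X'}=P$ such that, for each $x$, both $P_{Y|X=x}$ and $P_{Y|X'=x}$ are mixtures of the rows $W_{x,s}$. The capacity is not known in general, cf.~\cite{RIDF}. A jammer can bias a layer only in proportion to its radius, which leads to the following bound.

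\begin{theorem}\label{thm:AVC}
Let $W$ be a DMC as in Section~\ref{sec:model}. If $\|W_{x,s}-W_x\|_1\leq\tau$ for all $x$ and $s$, then the DI capacity of the arbitrarily varying channel is at least
\[
\log q-\frac{9\log(4q)}\alpha\,\tau.
\]
\end{theorem}
\begin{proof}
For a fixed state sequence, the terms in the proof of Proposition~\ref{prop:projection} remain independent, and their means move by at most $\tau$ each. Thus $t_\ell:=h_\ell+\tau r_\ell$ is admissible for all state sequences. We have $\sum_\ell(\ell+1)r_\ell\leq\frac{16}9n$. The claim follows from Propositions~\ref{prop:separation} and~\ref{prop:errors} and Equation~\eqref{eq:hsum}, with $K=\log n$.
\end{proof}

\begin{corollary}\label{cor:AC}
Fix $0<p<\frac12$, and let the jammer choose at each use a BSC with crossover probability $p-\frac\tau2$ or $p+\frac\tau2$. For all small $\tau>0$, the DI capacity is strictly larger than $R_{\mathrm{AC}}$.
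\end{corollary}
\begin{proof}
If $\min_xP(x)<\frac14$, the choice $X'=X$ bounds the minimum in Equation~\eqref{eq:AC} by $H(\frac14,\frac34)<\log2$. Otherwise, give probability $\tau/8$ to each of $(X,X')=(0,1)$ and $(1,0)$, and obtain $Y$ from $X'$ through a BSC with crossover $p$. Since $\Pr\{X'\neq X\mid X\}\leq\tau/2$, this triple is allowed. Moreover, $\Pr\{X'\neq X\mid X,Y\}\leq\tau/(2p)$, so that
\[
I(X';X,Y)\leq\log2-H(X'|X,Y)\leq\log2-\frac\tau4\log\frac{2p}\tau.
\]
Theorem~\ref{thm:AVC} achieves $\log2-O(\tau)$, which exceeds both bounds for small $\tau$.
\end{proof}

\section{Special example: the binary symmetric channel}\label{sec:bsc}
We return to the channel studied by JaJa, the BSC with crossover probability $0<p<\frac12$. Its parameters are
\[
\alpha=2(1-2p)^2\quad\text{and}\quad\chi=\frac{(1-2p)^2}{p(1-p)}.
\]
Layer $\ell$ of the decoder simply counts the disagreements between $y$ and $u$ on the positions where $u$ differs from $c_\ell(u)$. Taking the variance of this count into account, we obtain constants that do not depend on $p$.

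\begin{theorem}\label{thm:bsc}
Fix $p$, and let $\lambda_1=\lambda_2=e^{-K}\leq\frac14$ with $K=o(n)$. Then
\[
\frac14-o(1)\leq\frac{\Delta}{\sqrt{nK/\chi}}\leq167+o(1).
\]
\end{theorem}
\begin{proof}
Write $\lambda=e^{-K}$ and take $\mu:=K/(4\chi)$, so that $\delta\leq1$ for large $n$. Since $\lambda^{3/4}-\lambda\leq\frac{27}{256}<\frac19$, Proposition~\ref{prop:first} gives $\frac34a(u)\leq\frac14+\frac13$, that is, $a(u)\leq\frac79$. By Proposition~\ref{prop:counting}, $\Delta\geq\frac14\sqrt{nK/\chi}-\log\frac92$.

For the upper bound, each non-zero centred term of $S$ in Proposition~\ref{prop:projection} has absolute value at most $2$ and variance $4(1-2p)^2p(1-p)=\alpha^2/\chi$. Bernstein's inequality \cite[Thm.~2.10]{BLM} states that a sum of such independent terms, with total variance at most $\sigma^2$, reaches $\sqrt{2\sigma^2x}+\frac23x$ with probability at most $e^{-x}$. Hence the thresholds
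\[
t_\ell:=\min\left\{h_\ell,\ \frac{\alpha h_\ell}{\sqrt\chi}+x_\ell\right\}\leq\frac{\alpha h_\ell}{\sqrt\chi}+\sqrt{h_\ell x_\ell}
\]
are admissible. Equations~\eqref{eq:size} and~\eqref{eq:hsum} now yield
\[
\Delta\leq80\log(8)\sqrt{nK/\chi}+O\bigl(n^{1/4}K^{3/4}\bigr).
\]
The last term is $o(\sqrt{nK})$, and $80\log8<167$.
\end{proof}

\section{Rate-reliability tradeoff}\label{sec:RR}
Our bounds are uniform up to $K=n$, so they also describe exponentially small errors. For a DMC and exponents $0\leq E_1,E_2\leq1$, not both zero, define
\[
R(E_1,E_2):=\liminf_{n\to\infty}\frac1n\log N^*(n,\lambda_1,\lambda_2).
\]
Here $\lambda_j=e^{-nE_j}$ if $E_j>0$, while $\lambda_j$ is a fixed number in $(0,\frac12]$ if $E_j=0$.

\begin{corollary}\label{cor:RR}
For a DMC with twins, there are $c,C>0$, depending only on the channel, such that with $E:=\max\{E_1,E_2\}$,
\[
\log q-C\sqrt E\leq R(E_1,E_2)\leq\log q-c\sqrt E.
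\]
For a DMC without twins in which two rows share an output,
\[
R(E,E)=\log q-\Theta\left(E\log\frac eE\right).
\]
\end{corollary}
\begin{proof}
For large $n$ we have $K=nE$ and $\lambda_1+\lambda_2\leq\frac34$. Apply Theorem~\ref{thm:main} with $\gamma=\frac14$, respectively Theorem~\ref{thm:notwins}, and divide by $n$.
\end{proof}

For channels with twins, the best exponent at a rate $R$ near capacity thus has order $(\log q-R)^2$. Equation~\eqref{eq:gap} had left room for anything from nearly linear to nearly quadratic behaviour. Notice also that only the larger exponent affects the order of the loss, so relaxing one of the two errors to a constant saves at most a constant factor. In the moderate regime, Theorem~\ref{thm:main} shows that the least common error probability at rate $\log q-\epsilon_n$ is $\exp(-\Theta(n\epsilon_n^2))$, whenever $\epsilon_n\to0$ and $n\epsilon_n^2\to\infty$.

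\section{Conclusions and discussion}\label{sec:conclusions}
The multi-layer projection tests of \cite{galaxy,CDBW:Gauss,CDBW:Bern} were designed to place code words closer together in a continuum. We have shown that they also lead to order-optimal codes on a finite alphabet, once the layers are obtained by expurgating the full input space. With the mixture converse, this gives
\[
\log N^*(n,\lambda_1,\lambda_2)=n\log q-\Theta\left(\sqrt{n\log\frac1{\min\{\lambda_1,\lambda_2\}}}\right)
\]
for every DMC with twins, in the range of Theorem~\ref{thm:main}. At equal small errors, the order of the backoff is now known for all DMCs.

There is a notable difference from the continuous case. For the Gaussian and Bernoulli channels, the converse based on pairwise distinguishability gives the capacity. Here it does not even give the right order of the backoff. At fixed errors, pairwise distinguishable words can be had at a cost of $O(\log n)$, but rejecting all competitors with a single test costs $\Theta(\sqrt n)$.

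Several questions remain. We do not know whether $\Delta/\sqrt n$ converges at fixed errors, and the constants in Theorem~\ref{thm:bsc}, which we have not optimised, are far apart. For channels without twins we have not treated unequal or large errors. Finally, we have no converse to Theorem~\ref{thm:AVC}, and it would be interesting to know for which arbitrarily varying channels a loss linear in $\tau$ is necessary.

\begin{thebibliography}{99}

\bibitem{JaJa}
J.~JaJa, ``Identification is easier than decoding,'' in \emph{Proc. 26th Symp. Foundations of Computer Science}, pp.~43--50, 1985.

\bibitem{Shannon}
C.~E. Shannon, ``A mathematical theory of communication,'' \emph{Bell Syst. Tech. J.}, vol.~27, pp.~379--423, 623--656, 1948.

\bibitem{AD}
R.~Ahlswede and G.~Dueck, ``Identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, pp.~15--29, 1989.

\bibitem{AC}
R.~Ahlswede and N.~Cai, ``Identification without randomization,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~7, pp.~2636--2642, 1999.

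\bibitem{SPBD}
M.~J. Salariseddigh, U.~Pereg, H.~Boche, and C.~Deppe, ``Deterministic identification over channels with power constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~1, pp.~1--24, 2022.

\bibitem{Strassen}
V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Information Theory}, pp.~689--723, 1962.

\bibitem{PPV}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.

\bibitem{Watanabe}
S.~Watanabe, ``Minimax converse for identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~1, pp.~25--34, 2022.

\bibitem{CDBW:RR}
P.~Colomer, C.~Deppe, H.~Boche, and A.~Winter, ``Rate-reliability tradeoff for deterministic identification,'' \emph{IEEE Trans. Commun.}, 2025.

\bibitem{Liu}
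Z.~Liu, L.~Yao, G.~Yan, Z.~Ma, and Z.~Hu, ``Reliability-dependent scaling laws of deterministic identification over binary symmetric channels,'' arXiv:2608.03282, 2026.

\bibitem{CDBW:dim}
P.~Colomer, C.~Deppe, H.~Boche, and A.~Winter, ``Deterministic identification over channels with finite output: A dimensional perspective on superlinear rates,'' \emph{IEEE Trans. Inf. Theory}, vol.~71, 2025.

\bibitem{galaxy}
H.~Boche, C.~Deppe, S.~Mahmoodi, and G.~Omidi, ``Galaxy codes: Advancing achievability for deterministic identification via Gaussian channels,'' arXiv preprint, 2025.

\bibitem{CDBW:Gauss}
P.~Colomer, C.~Deppe, H.~Boche, and A.~Winter, ``Optimal codes for deterministic identification over Gaussian channels: Closing the capacity gap,'' arXiv:2604.11782, 2026.

\bibitem{HB}
J.~E.~W. Huffmann and H.~Boche, ``Deterministic identification over additive Gaussian channels,'' arXiv:2608.27243, 2026.

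\bibitem{CDBW:Bern}
P.~Colomer, C.~Deppe, H.~Boche, and A.~Winter, ``Deterministic identification for Bernoulli channels and related channels with continuous input,'' arXiv:2605.05168, 2026.

\bibitem{Hoeffding}
W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.

\bibitem{Talagrand}
M.~Talagrand, ``Concentration of measure and isoperimetric inequalities in product spaces,'' \emph{Publ. Math. IH\'ES}, vol.~81, pp.~73--205, 1995.

\bibitem{CKR}
G.~Calinescu, H.~Karloff, and Y.~Rabani, ``Approximation algorithms for the 0-extension problem,'' \emph{SIAM J. Comput.}, vol.~34, no.~2, pp.~358--372, 2005.

\bibitem{MN}
M.~Mendel and A.~Naor, ``Ramsey partitions and proximity data structures,'' \emph{J. Eur. Math. Soc.}, vol.~9, no.~2, pp.~253--275, 2007.

\bibitem{Ingster}
Yu.~I. Ingster and I.~A. Suslina, \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.

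\bibitem{Baraud}
Y.~Baraud, ``Non-asymptotic minimax rates of testing in signal detection,'' \emph{Bernoulli}, vol.~8, no.~5, pp.~577--606, 2002.

\bibitem{Talagrand:book}
M.~Talagrand, \emph{Spin Glasses: A Challenge for Mathematicians}. Springer, 2003.

\bibitem{RIDF}
J.~Rosenberger, A.~Ibrahim, C.~Deppe, and R.~Ferrara, ``Deterministic identification over multiple-access channels,'' arXiv:2306.11705, 2023.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\end{thebibliography}

\end{document}
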